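\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ho}{\hat{\mathcal{O}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\z}{\bar z}
\newcommand{\ip}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{CR singularities below the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real analytic $m$-submanifolds of $\co^n$, $m<n$, are considered near CR singular points of arbitrary rank and degeneracy. If a finite jet determines the submanifold up to formal coordinate changes, then it determines it up to holomorphic ones, and there is a convergent versal unfolding. For surfaces in $\co^2$, formal determinacy is known not to imply holomorphic determinacy. When $n\ge m+m^{2/3}$, formal and biholomorphic equivalence coincide at every point of a submanifold in general position.
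\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a real analytic $m$-manifold in $\co^n$, with $m<n$. Near a point where the tangent plane contains no complex line, $M$ is biholomorphic to $\re^m$. All the local invariants are therefore found at the remaining points, which we call ``CR singular.'' A normal form at such a point is computed with formal series, and one must then decide whether a holomorphic coordinate change achieves it. For surfaces in $\co^2$ the second step can fail, even when the formal normal form is a polynomial (\cite{mw}). The main result of this article is that for $m<n$ it never fails if the formal problem is finite: a jet that determines $M$ formally also determines $M$ holomorphically, and $M$ then has a convergent versal unfolding (Theorem \ref{main}). There is no restriction on the dimension of the complex tangent space or on the order of degeneracy.

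We start from two themes of Coffman's paper on fourfolds in $\co^3$ (\cite{c09}). One is that complexification turns a CR singularity into a singularity of a holomorphic map, acted on by a subgroup of the usual group of singularity theory. Our result says that the determinacy and unfolding theorems of that theory hold for the subgroup when $m<n$. The other theme is flatness, the existence of holomorphic functions that are real on $M$. This is an exceptional property of fourfolds in $\co^3$, but for $m<n$ a strong form of it is forced by formal finite determinacy, and it is the source of convergence.

Flatness is discussed in Section \ref{sec2}, the commutative algebra is worked out in Section \ref{sec3}, and the main result is proved in Section \ref{sec4}. Section \ref{sec5} drops the determinacy hypothesis. For $n\ge m+m^{2/3}$, formal equivalence implies biholomorphic equivalence at \emph{every} point of a manifold in general position (Theorem \ref{generic}). For $3m\le2n+2$, every jet extends to a finitely determined germ (Theorem \ref{dense}). Section \ref{sec6} gives examples showing the role of the dimension restrictions, and Section \ref{sec7} is a summary.

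\section{Complexification and flatness}\label{sec2}

Unless stated otherwise, $e=n-m\ge1$.

\subsection{Local parametrizations and transformations}\label{local}

Let $\oo=\co\{x_1,\ldots,x_m\}$ and $\ho=\co[[x_1,\ldots,x_m]]$, with maximal ideal $\mm$ in either case. A bar conjugates the coefficients of a series, and a subscript $\re$ indicates real series. Let $\oo_n=\co\{z_1,\ldots,z_n\}$, with maximal ideal $\mm_n$.

The germ $(M,0)$ is the image of a real analytic immersion $f\in\oo^n$, $f(0)=0$. The $2n\times m$ matrix $(df,d\bar f)$ has rank $m$ at $0$. The restrictions to $M$ of holomorphic and antiholomorphic functions form subalgebras
$$A=f^*\oo_n,\qquad A'=\bar f^*\oo_n$$
of $\oo$, with formal counterparts $\hat A,\hat A'\subseteq\ho$.

A formal holomorphic map $H:(\co^n,0)\to(\co^{n'},0)$ \emph{sends $M$ into} a real analytic set $\{\rho(Z,\bar Z)=0\}$ if $\rho(H\circ f,\overline{H\circ f})=0$. Two $m$-submanifolds of $\co^n$ are \emph{formally equivalent} if an invertible $H$ sends one into the other. In terms of parametrizations, $H\circ f=f_1\circ\varphi$ with $\varphi$ real and invertible. We call $M$ formally (or holomorphically) \emph{$k$-determined} if every real analytic $f_1\equiv f \bmod\mm^{k+1}$ parametrizes a formally (or biholomorphically) equivalent germ.

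An \emph{unfolding} is a convergent $G(x,u)$, with finitely many real parameters $u$, such that $G(x,0)=f(x)$. It is \emph{induced} from an unfolding $F(x,s)$ if
$$\Psi(G(x,u),u)=F(\varphi(x,u),\sigma(u)),$$
where $\Psi(z,u)$ is holomorphic, $\varphi$ and $\sigma$ are real analytic, $\Psi(z,0)=z$, $\varphi(x,0)=x$, and $\sigma(0)=0$. If every unfolding is induced from $F$, then $F$ is \emph{versal}.

\begin{defn}
The ``unfolding number'' $\mu(M)\le\infty$ is the real dimension of
$$\NN(M)=\ho^n\big/\big(df\cdot\ho_\re^m+\hat A^n\big).$$
\end{defn}

This counts the coefficients that the linearized formal coordinate changes cannot remove.

We will often use the fact that a continuous linear map between spaces of formal series has closed image. Indeed, a system of linear equations, each in finitely many unknowns, is solvable if all its finite subsystems are. So the codimension of the image is the supremum of its codimensions modulo $\mm^N$, and if it is finite, the image contains all series of sufficiently high order.

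\subsection{Previously known cases}

Formal and biholomorphic equivalence agree outside a proper real analytic subset of any $M$ (\cite{brz}), but that subset contains the points where the complex tangent dimension jumps. For $m<n$, a formal normal form at nondegenerate CR singular points of fourfolds in $\co^5$ is due to Beloshapka (\cite{bel}). Coffman proved convergence theorems for particular models, by solving the linearized equation explicitly and then iterating. These include surfaces in $\co^3$ (\cite{c04}) and the ``CR cross-cap,'' the nondegenerate singularity for $\frac23(n+1)\le m<n$ (\cite{c06}); see also the survey \cite{gs}. Unfoldings were introduced and studied in \cite{mem}. The points where the nondegeneracy conditions of \cite{c06} fail have codimension $4e+2$ (cf.\ \cite{gush}), so that theorem covers all points of a manifold in general position when $m\le4e+1$, roughly $n\ge\frac54m$.

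Mather's theory (\cite{mather}) does not apply directly. The pair $(f,\bar f)$ is a divergent diagram $\co^n\leftarrow\co^m\to\co^n$, and the preparation theorem is not available for such diagrams in general (\cite{dufour}). Concretely, $\NN(M)$ is naturally a module only over the real elements of $\hat A\cap\hat A'$, and these could all be constant.

\subsection{Total flatness}

In \cite{c09}, $M$ is called holomorphically flat if it lies in $\{\ip z_n=0\}$ in suitable coordinates. We ask for many real functions, and allow them to have critical points.

\begin{defn}
$M$ is ``totally flat'' at $0$ if there are $g_1,\ldots,g_m\in\mm_n$ such that the series $t_j=g_j\circ f$ are real and generate an ideal of finite colength in $\oo$.
\end{defn}

In that case $\oo$ is a free $\co\{t\}$-module of finite rank, and $A$, $A'$ are submodules. Their completions are $\ho$, $\hat A$, $\hat A'$. Since completion is exact, $\hat A\cap\hat A'$, $\ho/(\hat A+\hat A')$ and $\NN(M)$ are the completions of their convergent counterparts.

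\begin{defn}
$M$ has the ``approximation property'' at $0$ if, for every formal map $H$ sending $M$ into a real analytic set in any $\co^{n'}$, and every $k$, there is a holomorphic map that sends $M$ into the same set and agrees with $H$ modulo $\mm_n^k$.
\end{defn}

Taking $k=2$ shows that any real analytic submanifold formally equivalent to such an $M$ is biholomorphically equivalent to it.

\begin{prop}\label{approx}
A totally flat germ has the approximation property.
\end{prop}

\begin{proof}
We use Artin's theorem (\cite{artin}): a real formal solution $y(t)$, $y(0)=0$, of a real analytic system $\Phi(t,y)=0$ can be approximated to any order by real convergent solutions. The reduction to it, by expanding over a finite map, is a familiar one (cf.\ \cite{shiota}).

Let $k\ge1$, and let $H_0$ be the Taylor polynomial of $H$ of degree $k-1$. The $\co\{t\}$-module $f^*\mm_n^k\subseteq\oo$ has finitely many generators $h_\gamma\circ f$, with $h_\gamma\in\mm_n^k$. The $\co[[t]]$-module they generate is closed in $\ho$. Hence
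\begin{equation}\label{expand}
H\circ f=H_0\circ f+\sum_\gamma\big(c_\gamma+u_\gamma(t)+iv_\gamma(t)\big)\,h_\gamma\circ f,
\end{equation}
with $c_\gamma\in\co^{n'}$ and real formal vectors $u_\gamma,v_\gamma$ vanishing at $0$.

Regard $u,v$ as independent variables, and substitute the right side of (\ref{expand}) and its conjugate into $\rho$. The result is convergent in $(x,u,v)$. By the preparation theorem it equals $\sum_\beta\Phi_\beta(t,u,v)\epsilon_\beta(x)$, where the $\Phi_\beta$ converge and the $\epsilon_\beta$ are a basis of $\oo$ over $\co\{t\}$, hence also of $\ho$ over $\co[[t]]$. Because $t$ is real, the hypothesis on $H$ says that $\Phi_\beta(t,u(t),v(t))=0$ for all $\beta$. Artin's theorem, applied to the real and imaginary parts, gives a real convergent solution $\tilde u,\tilde v$. The map $H_0+\sum(c_\gamma+\tilde u_\gamma(g)+i\tilde v_\gamma(g))h_\gamma$ has the required properties.
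\end{proof}

\section{Some calculations with two subalgebras}\label{sec3}

Total flatness says that $f$ and $\bar f$ have a common finite quotient. For two arbitrary finite maps, such a quotient can fail to exist even when the equivalence relation they generate has finite classes (\cite{kollar}). This Section gives criteria for its existence.

\subsection{Triples}

A \emph{triple} is a commutative Noetherian $\co$-algebra $R$ with two Noetherian subalgebras $A,A'$, over each of which $R$ is a finite module. A quotient of $R$ is again a triple, and we keep the letters $A,A'$ for the images. Put
$$B(R)=A\cap A',\qquad Q(R)=R/(A+A').$$
If $R$ is finite-dimensional, put
$$\chi(R)=\dim A+\dim A'-\dim R=\dim B(R)-\dim Q(R).$$

A triple is \emph{local} if $R,A,A'$ are nonzero quotients of power series rings, all convergent or all formal. Then $B_+$ denotes the set of elements of $B(R)$ in the maximal ideal of $R$. We call $R$ \emph{totally flat} if $B_+R$ has finite colength.

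The germ $M$ is totally flat if and only if $f$ is finite and $(\oo,A,A')$ is totally flat. Indeed, $B_+$ is spanned by its real elements, and if finitely many of them generate an ideal of finite colength, then so do $m$ general real linear combinations of them.

\begin{lem}\label{lift}
Let $R$ be a local triple and $K$ a proper ideal such that $R/K$ is totally flat. Suppose that $K/(K\cap A+K\cap A')$ is a finite module over a Noetherian subalgebra $P\subseteq B(R)$. Then $K+B_+R$ has finite colength.
\end{lem}

\begin{proof}
Let $a\in A$ and $a'\in A'$ represent the same non-unit of $R/K$. The elements $a^j-a'^j$, $j\ge1$, lie in $K$. By the ascending chain condition, there is a monic polynomial $\pi$ over $P$, with no constant term, such that $\pi(a)-\pi(a')=k-k'$ for some $k\in K\cap A$ and $k'\in K\cap A'$. Then $\pi(a)-k\in B_+$.

Modulo $B_+$ the coefficients of $\pi$ are constants, so modulo $B_+R$ the element $\pi(a)$ is a unit times a power of $a$. Thus $a$ is nilpotent modulo $K+B_+R$. Such elements $a$, together with $K$, generate an ideal of finite colength.
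\end{proof}

\subsection{Conductors}

Let $C=\{u\in R:uR\subseteq A\}=\operatorname{Ann}_A(R/A)$ be the conductor of $A$, that is, the largest ideal of $R$ contained in $A$. Let $C'$ be the conductor of $A'$. Replace $R$ by $R/(C+C')$ and repeat. Since $R$ is Noetherian, this ends with a triple, possibly zero, whose two conductors vanish. We call it the \emph{core} of $R$.

Annihilators of finite modules commute with localization and completion. So the core commutes with any localization or completion of $R$ that is induced both from $A$ and from $A'$.

\begin{lem}\label{corelift}
If the core of a local triple is zero or totally flat, then the triple is totally flat.
\end{lem}

\begin{proof}
It is enough to treat one step, $K=C+C'$. If $K=R$, then one subalgebra is $R$, the other is $B(R)$, and the claim is clear.

Otherwise $K=K\cap A+K\cap A'$, so $K+B_+R$ has finite colength by Lemma \ref{lift}. Suppose that $\pp$ is a non-maximal prime containing $B_+$. Since $C\cap A'\subseteq B_+$, lying over gives a prime $\qq\supseteq C$ with $\qq\cap A'=\pp\cap A'$. This prime is non-maximal and contains $B_+$, so it does not contain $K$. Choose $c\in C'\setminus\qq$; then also $c\notin\pp$. For each $u\in R$ we have $cu\in A'$, so
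$$u\in\pp\iff cu\in\pp\iff cu\in\qq\iff u\in\qq.$$
Hence $\pp=\qq\supseteq C$. By symmetry $\pp\supseteq C'$, so $\pp\supseteq K+B_+R$, a contradiction.
\end{proof}

\begin{lem}\label{leaf}
Let $R\ne0$ be a finite-dimensional commutative algebra over a field $\Bbbk$, with subalgebras satisfying $A+A'=R$. Then $C\ne0$ or $C'\ne0$.
\end{lem}

\begin{proof}
Extending scalars, assume that $\Bbbk$ is algebraically closed. Call an ideal $K$ \emph{split} if $K=K\cap A+K\cap A'$. The unit ideal is split, and so is every maximal ideal, by subtracting constants.

Let $K$ be a minimal nonzero split ideal. Choose $0\ne s\in K$ annihilated by a maximal ideal $\nn$, and write $s=a+a'$ with $a\in K\cap A$, $a'\in K\cap A'$. For $\alpha\in\nn\cap A$ and $\alpha'\in\nn\cap A'$,
$$a\alpha\in A,\qquad a\alpha'=-a'\alpha'\in A'.$$
So the ideal $a\nn$ is split. It lies in $\nn K$, and $\nn K\ne K$ by Nakayama's lemma, since $K_\nn\ne0$. By minimality $a\nn=0$, and then $a'\nn=0$. Thus $\Bbbk a\subseteq A$ and $\Bbbk a'\subseteq A'$ are ideals of $R$, not both zero.
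\end{proof}

\begin{lem}\label{support}
If a triple $R$ is finite over a Noetherian subalgebra $P\subseteq B(R)$, then the support of its core, as a $P$-module, is contained in the support of $Q(R)$.
\end{lem}

\begin{proof}
Let $S$ be the core, and let $\pp$ be a minimal prime of its support. The image of $P_\pp$ in $S_\pp$ is an Artinian local ring, so it contains a coefficient field $\Bbbk$. Then $S_\pp$ is a nonzero finite-dimensional $\Bbbk$-algebra, with two $\Bbbk$-subalgebras whose conductors vanish. By Lemma \ref{leaf}, $Q(S)_\pp\ne0$. This is a quotient of $Q(R)_\pp$.
\end{proof}

The next statement is where we pass from formal to convergent series.

\begin{prop}\label{converge}
Let $R$ be a convergent local triple, and let $p_1,\ldots,p_q\in B_+$, $q\ge0$. If the completion $\hat R$ is totally flat and $Q(\hat R)$ is finite over $\co[[p]]$, then $R$ is totally flat.
\end{prop}

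\begin{proof}
Choose finitely many elements $t$ of $B(\hat R)_+$ generating an ideal of finite colength. Then $\hat R$ is finite over the image $P\subseteq B(\hat R)$ of $\co[[p,t]]$. The support of $Q(\hat R)$ meets $\{p=0\}$ at most in the closed point. By Lemma \ref{support}, the same holds for $\hat S$, where $S$ is the core of $R$. So $S/(p)S$ is finite-dimensional, and $S$ is zero or totally flat. Apply Lemma \ref{corelift}.
\end{proof}

\subsection{Trees}

A reduced finite-dimensional triple is a bipartite graph. The edges are the points of $R$, the vertices are the points of $A$ and of $A'$, and $\chi$ is the Euler characteristic. In this case $Q(R)=0$ means that there are no cycles, and Lemma \ref{leaf} says that a forest has a leaf. This suggests the following term.

\begin{defn}
A proper ideal $J$ of finite colength in a triple $R$ is a ``tree ideal'' if $J=(J\cap A)R=(J\cap A')R$ and $Q(R/J)=0$.
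\end{defn}

\begin{lem}\label{modules}
Let $R$ be a finite-dimensional triple with $Q(R)=0$. Suppose an $R$-module $E$ is generated by an $A$-submodule $E_1$, and also by an $A'$-submodule $E_2$. Then it is generated by $G=E_1\cap E_2$.
\end{lem}

\begin{proof}
Use induction on $\dim R$, the case $R=0$ being trivial. By Lemma \ref{leaf} and symmetry, assume $C\ne0$. Since $CE=CE_1\subseteq E_1$, the images of $E_1$ and $E_2$ in $E/CE$ intersect in the image of $G$. By induction,
$$E=RG+CE\subseteq E_1+A'G.$$
As $A'G\subseteq E_2$, it follows that $E_2\subseteq G+A'G$. So $E=RE_2=RG$.
\end{proof}

\begin{prop}\label{tree}
Let $J$ be a tree ideal of $R$. Suppose that $R$ is $J$-adically complete and that $A,A'$ are closed. Then $Q(R)=0$, and $J$ is generated by elements of $B(R)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{modules} to $J/J^2$ and the images of $J\cap A$ and $J\cap A'$. With Nakayama's lemma, this gives generators $\alpha_i\in A$ of $J$, and elements $\alpha_i'\in A'$, with $\alpha_i-\alpha_i'\in J^2$.

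Since $R=A+A'+J$, each element of $J^j$ is congruent modulo $J^{j+1}$ to a sum
$$\sum_{|\gamma|=j}\big(a_\gamma\alpha^\gamma+a'_\gamma\alpha'^\gamma\big),\qquad a_\gamma\in A,\ a'_\gamma\in A'.$$
Iterating and summing gives $J^j=J^j\cap A+J^j\cap A'$ for every $j\ge0$. The case $j=0$ is $Q(R)=0$. The case $j=2$ gives $\alpha_i-\alpha_i'=\beta_i-\beta_i'$ with $\beta_i\in J^2\cap A$ and $\beta_i'\in J^2\cap A'$. The elements $\alpha_i-\beta_i$ lie in $B(R)$ and generate $J$.
\end{proof}

\section{Finite determinacy}\label{sec4}

\subsection{A dimension count}

For a quotient $R$ of $\ho$, define
\begin{equation}\label{T}
T(R)=R^{2n}\big/\big((df,d\bar f)R^m+A^n\oplus A'^n\big).
\end{equation}
The involution $(v,w)\mapsto(\bar w,\bar v)$ exhibits $T(\ho)$ as the complexification of $\NN(M)$. So $\dim T(R)\le\mu=\mu(M)$. If $R$ has finite dimension $l$, then $2nl\le ml+n(\dim A+\dim A')+\mu$, or
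\begin{equation}\label{count}
e\cdot\dim R\le n\,\chi(R)+\mu.
\end{equation}
For $e>0$, this says that the two subalgebras must overlap substantially in every large quotient.

\begin{thm}\label{flat}
If $m<n$ and $\mu(M)<\infty$, then $Q(\ho)$ is finite-dimensional and $M$ is totally flat.
\end{thm}

\begin{proof}
\emph{Step 1: $f$ is finite.} For $R=\ho/((f)+\mm^N)$ we have $A=\co$, so $\chi(R)\le1$. By (\ref{count}), $\dim R$ is bounded independently of $N$. Thus $\oo$ and $\ho$ are local triples.

\emph{Step 2: $Q(\ho)$ is finite-dimensional.} Let $\ell$ be a linear functional on $\ho$ vanishing on $\hat A+\hat A'+\mm^N$. Let $I=\{u:\ell(u\ho)=0\}$ and $R=\ho/I$. The bilinear form $\ell(uv)$ is nondegenerate on $R$. Both $A$ and $A'$ are isotropic, because they are subalgebras killed by $\ell$. So each has dimension at most $\frac12\dim R$, and $\chi(R)\le0$. By (\ref{count}), $\dim R\le\mu$, and so $\ell(\mm^\mu)=0$. Since $\hat A+\hat A'$ is closed, it contains $\mm^\mu$. Put $q=\dim Q(\ho)$.

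By Proposition \ref{converge}, it remains to show that $\ho$ is totally flat. Suppose it is not. Choose an ideal $I$ maximal among those for which $R=\ho/I$ is not totally flat. Then $R$ and its subalgebra $A$ are infinite-dimensional, and $R/K$ is totally flat for every nonzero proper ideal $K$.

\emph{Step 3: $B(R)=\co$.} Suppose $0\ne b\in B_+$, and put $K=bR$. Multiplication by $b$ maps $Q(R)$ onto $K/(K\cap A+K\cap A')$. By Lemma \ref{lift} with $P=\co$, the ideal $K+B_+R=B_+R$ has finite colength, contrary to the choice of $R$.

\emph{Step 4: two auxiliary matrices.} The cokernel of $(df,d\bar f):\ho^m\to\ho^{2n}$ is free of rank $r=2n-m>n$. So there are $r\times n$ matrices $U_0,V_0$ over $\ho$ with
$$T(\ho)=\ho^r/(U_0\hat A^n+V_0\hat A'^n).$$
Adjoin $r-n$ zero columns, and for $\lambda\in\co$ define $r\times r$ matrices
$$U=(1-\lambda)(U_0|0)+\lambda\mathbf 1,\qquad V=(1-\lambda)(V_0|0)+\lambda\mathbf 1.$$
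We claim that for some $\lambda$ they are invertible, and
\begin{itemize}
\item[(a)] $U(\hat A^n\oplus0)+V(\hat A'^n\oplus0)$ has codimension at most $\mu$ among column vectors;
\item[(b)] $\hat A^rU^{-1}+\hat A'^rV^{-1}$ has codimension at most $rq$ among row vectors.
\end{itemize}
Condition (a) holds at $\lambda=0$. Invertibility and (b) hold at $\lambda=1$. Modulo $\mm^N$, each condition is a lower bound for the rank of a matrix depending rationally on $\lambda$, so it holds for all but finitely many $\lambda$. Choose $\lambda$ outside these finite sets for all $N$. The two subspaces are closed, so the claim follows. Both bounds pass to the quotient $R$.

\emph{Step 5: a contradiction.} Let $W=UA^r\cap VA'^r\subseteq R^r$. By (a), for every $\alpha$ in a subspace of finite codimension in $A$, there are $a\in A^n$ and $a'\in A'^n$ with
$$U(a,0,\ldots,0,\alpha)^T=V(a',0,\ldots,0)^T.$$
Hence $W$ is infinite-dimensional. For each $N\ge1$ it therefore contains a vector $s\ne0$ with entries in $\mm^NR$.

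Let $K$ be the ideal generated by these entries. The map $y\mapsto ys$ takes the row vectors onto $K$. It takes $A^rU^{-1}$ into $K\cap A$, and $A'^rV^{-1}$ into $K\cap A'$. By (b),
$$\dim K/(K\cap A+K\cap A')\le rq.$$
By Lemma \ref{lift} and Step 3, $R/K$ is finite-dimensional.

Send an element of $B(R/K)$, represented by $a\in A$ and by $a'\in A'$, to the class of $a-a'$ in $K/(K\cap A+K\cap A')$. The kernel of this linear map is the image of $B(R)=\co$. So $\chi(R/K)\le\dim B(R/K)\le1+rq$. On the other hand, $\dim R/K\ge\dim R/\mm^NR\ge N$. For large $N$ this contradicts (\ref{count}).
\end{proof}

\subsection{Normal forms and unfoldings}

\begin{thm}\label{main}
For a germ $M$ of a real analytic $m$-submanifold of $\co^n$, $m<n$, the following are equivalent:
\begin{enumerate}
\item $\mu(M)<\infty$;
\item $M$ is formally $k$-determined for some $k$;
\item $M$ is holomorphically $k$-determined for some $k$;
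\item $M$ has a versal unfolding.
\end{enumerate}
In this case $M$ has the approximation property, and {\rm(2)} and {\rm(3)} hold for the same values of $k$. If the polynomial vectors $v_1,\ldots,v_\mu$ represent a basis of $\NN(M)$, then $f+\sum s_iv_i$ is versal.
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$. In the space of $N$-jets, the orbit of $f$ under coordinate changes contains every jet with the same $k$-jet. So the codimension of the orbit, and of its tangent space, is bounded independently of $N$.

$(1)\Rightarrow(2)$. This formal step is the unipotency argument of \cite{bdw}. For $j\ge2$, let $\mathfrak g_j$ be the space of pairs $X=(\eta,\xi)$, where $\eta$ is a formal holomorphic vector field on $\co^n$, $\xi$ is a real formal vector field on $\re^m$, and both vanish to order $j$. Put $X\cdot f=\eta\circ f-df\cdot\xi$. The space $\mathfrak g_j\cdot f$ is closed and of finite codimension, so it contains $\mm^{N_j}\ho^n$ for some $N_j\ge j$.

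Let $f_1=f+v$, with $v$ of order at least $N\ge N_2$. Take the largest $j$ with $N_j\le N$, and choose $X\in\mathfrak g_j$ with $X\cdot f=v$. The group $\exp(\tau X)$ fixes the $(N-1)$-jet of $f$. Its linear parts are the identity, so it acts by translations on the $N$-jets lying over that jet. Hence $\exp(-X)\cdot f_1\equiv f\bmod\mm^{N+1}$. When this step is repeated, $j\to\infty$, so the composite is a well-defined formal equivalence taking $f_1$ to $f$.

By Theorem \ref{flat} and Proposition \ref{approx}, (1) implies the approximation property. So (2) implies (3) with the same $k$. The converse is trivial.

$(4)\Rightarrow(1)$. Let $F$ be versal. Induce $f+uv$ from $F$, for an arbitrary polynomial vector $v$, and differentiate at $u=0$. Together with closedness, this shows that the vectors $\partial_{s_i}F(x,0)$ span $\NN(M)$.

$(1)\Rightarrow(4)$. Given an unfolding $G(x,u)$, put $p=(s,u)=(p_1,\ldots,p_q)$ and
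$$F(x,p)=G(x,u)+\sum s_iv_i(x).$$
Let $R=\co\{x,p\}$ be the triple defined by the finite map $(F,p)$ and its conjugate. Then $p_i\in B_+$ and $R/(p)=\oo$. Since $Q(\ho)$ is finite-dimensional, expansion in powers of $p$ shows that $Q(\hat R)$ is finite over $\co[[p]]$.

Put $R_i=\hat R/(p_{i+1},\ldots,p_q)$. The triple $R_0=\ho$ is totally flat. If $R_{i-1}$ is totally flat, apply Lemma \ref{lift} to $R_i$ with $K=p_iR_i$ and $P$ the image of $\co[[p]]$. The module in that Lemma is a quotient of $Q(R_i)$, and $K\subseteq B_+R_i$, so $R_i$ is totally flat. Thus $\hat R$ is totally flat, and so is $R$, by Proposition \ref{converge}.

Choose finitely many real elements $t$ of $B_+$, including the $p_i$, that generate an ideal of finite colength in $R$. Then
$$L=R^n/(\partial_xF\cdot R_\re^m+A^n)$$
is a finite $\re\{t\}$-module. The completion of $L/(p)L$ is the finite-dimensional space $\NN(M)$, so $L/(p)L=\NN(M)$. By the preparation theorem, the $v_i$ generate $L$ over $\re\{p\}$.

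We finish as in \cite{martinet}. Write
$$\partial_{u_1}F=\sum\zeta_i(p)\,\partial_{s_i}F+\partial_xF\cdot\xi(x,p)+\eta(F,p),$$
with convergent coefficients and $\zeta,\xi$ real. Let $D=\partial_{u_1}-\sum\zeta_i\partial_{s_i}$. The map $(F,p)$ intertwines the vector fields $D-\xi\cdot\partial_x$ and $D+\eta\cdot\partial_z$. Flowing along both for time $-u_1$ shows that $F$ is induced from $F|_{u_1=0}$. Repeating with the other $u_j$, we find that $F$, and hence $G=F|_{s=0}$, is induced from $f+\sum s_iv_i$.
\end{proof}

\section{General position}\label{sec5}

In this Section tree ideals are found by starting at a point and enlarging it, as a scheme, along the fibers of $f$ and $\bar f$. This is a zero-dimensional version of the Segre sets of \cite{ber}.

\subsection{Manifolds in general position}

For $k\ge1$, put
$$\kappa_k=2k(e+1)-k(k-1)^2=\sum_{j=0}^{k-1}2(e+1-\delta_j),\qquad\delta_j=\tfrac12(3j^2-j).$$
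So $\kappa_1=2e+2$ is the expected codimension of the CR singular locus, and $\kappa_2=4e+2$ is that of its degenerate part.

If $n\ge m+m^{2/3}$, then some $\kappa_k$ exceeds $m$. Indeed, for $k=\lfloor\sqrt{2e/3}\rfloor+1$,
$$\kappa_k>\sqrt{2e/3}\cdot\tfrac43e>e^{3/2}\ge m.$$

\begin{thm}\label{generic}
Let $m<n$. Suppose that $\kappa_k>m$ for some $k$, and take the least such $k$. There is a closed semialgebraic set $\Sigma$ of $2k$-jets of maps $(\re^m,0)\to(\co^n,0)$, invariant under coordinate changes and of codimension greater than $m$, such that if the jet of $M$ is not in $\Sigma$, then:
\begin{enumerate}
\item $M$ is totally flat and has the approximation property;
\item every real valued analytic function germ on $M$ is the restriction of a pluriharmonic function;
\item in suitable holomorphic coordinates, $\ip z_1=\cdots=\ip z_{m-2k+2}=0$ on $M$.
\end{enumerate}
For a compact real analytic $m$-manifold, these properties hold at every point for a set of real analytic embeddings into $\co^n$ that is open and dense in the $C^\infty$ topology.
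\end{thm}

\begin{proof}
By the choice of $k$, the last term in the sum for $\kappa_k$ is positive. So $j\le\delta_j\le e$ for all $j<k$. Let $d$ be the real dimension of the space of $2k$-jets $f$. All ideals below contain $\mm^{2k+1}$, so they are points of Grassmannians, and the sets we define are semialgebraic.

\emph{The exceptional set.} Let $X_0$ be the set of all pairs $(f,\mm)$. Given $X_j$ with $j<k$, let $Y_j$ be the set of $(f,I,H)$ such that $(f,I)\in X_j$ and $H$ is a hyperplane of $I$ containing $\mm I+(I\cap A)$. Such an $H$ is an ideal. Define
\begin{align*}
Z_j&=\{(f,I,H)\in Y_j:H=\bar H\},\\
X_{j+1}&=\{(f,H\cap\bar H):(f,I,H)\in Y_j,\ I\cap A\not\subseteq\bar H\}.
\end{align*}
In the second case, $I/(H\cap\bar H)$ is the direct sum of two lines, the images of $I\cap A$ and $I\cap A'$. By induction, each $(f,I)\in X_j$ satisfies
$$I=\bar I,\quad\dim\oo/I=2j+1,\quad\dim A/(I\cap A)=j+1,\quad Q(\oo/I)=0.$$
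Also by induction, membership in $X_j$ depends only on $I$ and on $f\bmod I$. Let $\Sigma$ be the closure of the set of jets that occur in $X_k,Z_0,\ldots,Z_{k-1}$.

\emph{Jets outside $\Sigma$.} Take the largest $j$ for which some $(f,I)$ lies in $X_j$; then $j<k$. Let $\Lambda$ be the image of $I\cap A$ in $I/\mm I$. We have $\Lambda+\bar\Lambda=I/\mm I$, since otherwise a real hyperplane would give a point of $Z_j$. Any hyperplane containing $\Lambda$ would now give a point of $X_{j+1}$. So $\Lambda=I/\mm I$, and $I$ is generated by $I\cap A$, hence also by $I\cap A'$. In particular $f$ is finite and $I$ is a tree ideal.

Propositions \ref{tree}, \ref{converge} and \ref{approx} give (1). Also $Q(\oo)=0$, because its completion vanishes, and this is (2). Finally, $B(\oo)$ is dense in $B(\ho)$, so $I$ is generated by elements of $B(\oo)$. Their linear parts span a space of dimension at least $m-2j$. Taking real and imaginary parts gives $m-2j$ holomorphic functions that are real on $M$ and have independent differentials. This proves (3).

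\emph{The codimension.} Fix $I$ and $f\bmod I$, with $(f,I)\in X_j$ and $j<k$. Then $f$ may be varied by any vector $w$ with entries in $I$. Put
$$K=\{G\in\oo_n:G\circ f\in I\},\qquad K_2=K\cap\mm_n^2.$$
Let $\alpha\le j$ be the embedding dimension of $\oo_n/K$, so that $\dim K/K_2=n-\alpha$. For $G\in K$,
\begin{equation}\label{vary}
G\circ(f+w)\equiv G\circ f+dG(0)\cdot w\mod\mm I.
\end{equation}
So the space $E=I/(\mm I+f^*K_2)$ does not depend on $w$, and each possible $H$ is given by a hyperplane of $E$. For a fixed hyperplane, (\ref{vary}) shows that $I\cap A\subseteq H$ imposes $n-\alpha$ independent complex affine conditions on $w$.

To estimate $\nu=\dim E$, use the exact sequence
$$0\to E\to\mm/(\mm I+f^*\mm_n^2)\to\mm/(I+f^*\mm_n^2)\to0.$$
The last term has dimension $2j-(j-\alpha)=j+\alpha$. For the middle term, choose a basis $u_1,\ldots,u_{2j}$ of $\mm/I$ with $u_1,\ldots,u_j\in f^*\mm_n$. The products $u_au_b$ span $\mm^2/\mm I$, and those with $a,b\le j$ lie in $f^*\mm_n^2$. So the middle term has dimension at most $m+\binom{2j+1}2-\binom{j+1}2$. Therefore
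$$\nu+\alpha\le m+\delta_j.$$

The hyperplanes $H$ depend on $2(\nu-1)$ real parameters, and those with $H=\bar H$ depend on at most $\nu-1$. Subtracting the $2(n-\alpha)$ real conditions on $w$ gives
\begin{align*}
\dim X_{j+1}\le\dim Y_j&\le\dim X_j-2(e+1-\delta_j),\\
\dim Z_j&\le\dim X_j-(m+2e+1-\delta_j-j).
\end{align*}
Thus $\dim X_j\le d$ for all $j\le k$, and $\dim X_k\le d-\kappa_k$. Since $\delta_j+j\le2e$, also $\dim Z_j\le d-m-1$. So $\Sigma$ has codimension greater than $m$.

On a compact manifold, avoiding the closed set $\Sigma$ is an open condition. It is also dense. For a real analytic embedding $\iota$, Sard's theorem shows that $\iota+P(\iota,\bar\iota)$ avoids $\Sigma$ at every point, for almost every polynomial map $P$ of degree at most $2k$.
\end{proof}

\subsection{Degenerate jets}

The CR singular points of a manifold in general position are isolated or absent when $3m\le2n+2$. In that range no jet, however degenerate, prevents finite determinacy.

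\begin{thm}\label{dense}
Suppose $m<n$ and $3m\le2n+2$. Let $f_0:(\re^m,0)\to(\co^n,0)$ be a polynomial of degree at most $k$ that is an immersion at $0$. Let $\mathcal P$ be the space of $\co^n$-valued polynomials whose terms have degrees from $k+1$ to $k+n+1$. For all $p\in\mathcal P$ outside a proper real algebraic subset, the germ parametrized by $f_0+p$ satisfies the conditions of Theorem {\rm\ref{main}}.
\end{thm}

\begin{proof}
Put $f=f_0+p$ and $f'=\bar f_0+p'$, and use $f'$ in place of $\bar f$ in (\ref{T}). We will impose finitely many nonempty Zariski open conditions on $(p,p')\in\mathcal P^2$. This is enough, because the pairs $(p,\bar p)$ are Zariski dense.

First require that the leading forms of $f$ have no common zero except $0$, and that $f^{-1}(0)=\{0\}$ in $\co^m$, and likewise for $f'$. This is possible since $n>m$. Then $(\co[x],\co[f],\co[f'])$ is a triple whose completion at the origin is $\ho$.

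\emph{Step 1: transversality.} Fix a triple $(R,A,A')$ of dimension $l\le n+1$. The surjections $\varepsilon:\co[x]\to R$ supported away from $0$ form an open subset of $R^m$. Let $\Omega_R$ be the zero set of
$$\varepsilon\mapsto(\varepsilon(f),\varepsilon(f'))\in(R/A)^n\times(R/A')^n.$$
Polynomials of degree at most $n$ map onto $R$, and some linear form maps to a unit. So $\mathcal P$ maps onto $R^n$, and the displayed expression is a submersion in $(p,p')$. Hence $0$ is a regular value for general $(p,p')$. If $R$ then occurs as a quotient triple of $\co[x]$ supported away from $0$, we get
\begin{equation}\label{sard}
T(R)=0,\qquad\dim\Omega_R=n\chi(R)-el\ge0.
\end{equation}
We impose this condition for $(\co\times\co,\co,\co)$. Since $\chi=0$, it follows that $(f,f')$ is injective away from $0$.

Call a triple \emph{small} if $l\le n+1$, its nilradical has dimension at most $2$, and $A$ and $A'$ together separate its points. There are finitely many small triples up to isomorphism. To see this, note that a subalgebra is determined by its idempotents and a subspace of the nilradical. If the nilradical has dimension $2$, the nonreduced part of $R$ is one of the following.
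\begin{itemize}
\item $\co[y]/(y^3)$. The only possible line is $(y^2)$.
\item $\co[y_1,y_2]/(y_1,y_2)^2$. The group $GL_2$ has finitely many orbits on pairs of subspaces.
\item $\co[y_1]/(y_1^2)\times\co[y_2]/(y_2^2)$. One subalgebra separates the two points, so its subspace is a coordinate subspace. The diagonal torus has finitely many orbits on the other subspace.
\end{itemize}
In the first two cases, $l\ge3$ and the automorphism group of the triple has dimension at least $2$. In the third, $l\ge4$ and this dimension is at least $1$. We impose (\ref{sard}) for all small triples.

\emph{Step 2: tree ideals.} Start with the maximal ideal $I$ of a point $x\ne0$. If $(I\cap A)\co[x]\ne I$, replace $I$ by an ideal of codimension one in $I$ that contains $I\cap A$. The analogous step is allowed for $A'$. Stop when no step is possible, or when the nilradical of $R=\co[x]/I$ reaches dimension $2$.

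Each step preserves $B(R)=\co$, since the kernel of the map from the new quotient to the old one meets one subalgebra trivially. The support stays in the class of $x$ under the equivalence relation generated by the fibers of $f$ and $f'$, and this class does not contain $0$. Inductively, each $R$ is small, and (\ref{sard}) forces $\chi(R)=1$, $Q(R)=0$ and $l\le n$. In particular the process stops.

The automorphism group of the triple $R$ acts freely on $\Omega_R$, without changing supports. If the nilradical has dimension $2$, then
$$\dim\Omega_R-\dim\operatorname{Aut}(R,A,A')\le\max(m-2e-2,\ m-3e-1)\le0.$$
So there are finitely many orbits, and only finitely many points $x$ lead to this case. Let $\mathcal E$ consist of these points and $0$. For $x\notin\mathcal E$, the process ends with a tree ideal $J_x$ satisfying $T(\co[x]/J_x)=0$. Its zero set is the equivalence class of $x$.

\emph{Step 3: total flatness.} Let $R_x$ be the $J_x$-adic completion of $\co[x]$. It is induced from both subalgebras. By Proposition \ref{tree}, $Q(R_x)=0$, and $J_xR_x$ has generators $b_i\in B(R_x)$. So $R_x$ is finite over $\co[[b]]$. Its core is zero by Lemma \ref{support}, and $T(R_x)=0$ by Nakayama's lemma. The core of $\co[x]$ is therefore supported in $\mathcal E$. So the core of $\oo$ is finite-dimensional, and $\oo$ is totally flat by Lemma \ref{corelift}.

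\emph{Step 4: finiteness of $\mu$.} Distinct equivalence classes have disjoint images under $f$ and under $f'$. So a finite-dimensional quotient $R$ of $\co[x]$ supported outside $\mathcal E$ is a product of quotients of the triples $R_x$, and $T(R)=0$.

Choose $t_1,\ldots,t_m\in B(\oo)_+$ generating an ideal of finite colength. Using a basis of $\oo$ and generators of $A$ and $A'$, write $T(\oo)$ as the cokernel of a matrix over $\co\{t\}$. For small $\tau\ne0$, let $R$ be the algebra of the fiber $t^{-1}(\tau)$ near $0$. It is supported outside $\mathcal E$. The generators of $A$ span a subalgebra of $R$ containing the components of $f$, because the finitely many identities expressing this hold near $t=0$. The same is true for $A'$. So the cokernel of the matrix at $\tau$ is a quotient of $T(R)=0$. Thus $T(\oo)$ is supported at $t=0$. It is finite-dimensional, and so is its completion $T(\ho)$.
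\end{proof}

\section{Various examples}\label{sec6}

\begin{example}
The cross-cap of \cite{c06} in $\co^5$ is
$$\ip z_2=\ip z_3=0,\quad z_4=\z_1^2,\quad z_5=\z_1(z_1+x_2+ix_3).$$
The functions $z_2$, $z_3$, $z_1^2+z_4$, $z_1^2z_4$ exhibit its total flatness. The ideal $J=(x_2,x_3,z_1^2,z_1\z_1,\z_1^2)$ is a tree ideal, and in $\oo/J$ the two subalgebras are spanned by $1,z_1$ and by $1,\z_1$. This is the case $j=1$ in the proof of Theorem \ref{generic}.
\end{example}

\begin{example}\label{exbig}
Suppose $n<m<2n$, as for the fourfolds in $\co^3$ of \cite{c09}. In $\ho/\mm^N$, whose dimension grows like $N^m$, the subalgebras $A$ and $A'$ have dimension $O(N^n)$. The count leading to (\ref{count}) gives $\mu(M)=\infty$. The implication $(2)\Rightarrow(1)$ in Theorem \ref{main} holds in all dimensions, so no such germ is finitely determined.
\end{example}

\begin{example}\label{exmw}
Theorem \ref{main} is false for $m=n=2$. Consider
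$$z_2=z_1\z_1+\gamma\z_1^2+\gamma z_1^3\z_1,\qquad\gamma>\tfrac12,$$
where the roots of $\gamma\lambda^2-\lambda+\gamma=0$ satisfy a Diophantine condition. By \cite{mw}, this surface is not holomorphically flat, but it is formally equivalent to
$$\ip z_2=0,\quad x_2=z_1\z_1+(\gamma+\delta x_2^s)(z_1^2+\z_1^2),\qquad\delta\in\{0,\pm1\}.$$
By \cite{gong}, for such $\gamma$ a surface formally equivalent to the quadric is biholomorphic to it. So $\delta\ne0$. The invariants $\gamma,\delta,s$ are then fixed by a finite jet. The normal form is therefore formally finitely determined. It is not holomorphically finitely determined, because truncations of the formal equivalence produce surfaces that agree with it to any order and cannot be flattened.
\end{example}

\begin{example}\label{exsharp}
The exponent $2/3$ cannot be lowered in part (2) of Theorem \ref{generic}. Suppose the complex tangent space of $M$ at $0$ has dimension $h$. After a linear transformation, $m-h$ components of $f$ have order $1$, and the other $e+h$ have order at least $2$. If $A+A'=\oo$, then comparing dimensions modulo $\mm^{N+1}$ and summing against $\tau^N$, $0<\tau<1$, gives
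$$(1-\tau)^{-m-1}\le2(1-\tau)^{-(m-h)-1}(1-\tau^2)^{-(e+h)}.$$
Equivalently, $(1+\tau)^h(1-\tau^2)^e\le2$. But for $h=\lceil4\sqrt e\rceil$ and $\tau=1/(2\sqrt e)$, the left side is at least $3\cdot\frac34$.

Points of this kind occur stably once $m\ge2h(h+e+1)$, in particular for $m\ge70e^{3/2}$. Take the graph over $\co^h\times\re^{m-2h}$ given by
$$w_a=\sum_{b=1}^h\z_b\,(x_{ab}+ix'_{ab}),\qquad1\le a\le e+h,$$
where the $x_{ab},x'_{ab}$ are distinct real coordinates. Its differential meets the stratum of complex corank $h$ transversely. So every $C^2$-small perturbation also has such a point.
\end{example}

\section{Summary}\label{sec7}

Theorems \ref{main} and \ref{generic} have the following consequence for the local equivalence problem.

\begin{thm}
Let $M$ be a real analytic $m$-submanifold of $\co^n$, $m<n$, and let $x\in M$. Suppose that either
\begin{enumerate}
\item $(M,x)$ is formally finitely determined; or
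\item $n\ge m+m^{2/3}$, and $M$ is in general position in the sense that its jets avoid the set $\Sigma$ of Theorem {\rm\ref{generic}}.
\end{enumerate}
Then every real analytic germ formally equivalent to $(M,x)$ is biholomorphically equivalent to it. The biholomorphism can be chosen to agree with a given formal equivalence to any order. In case {\rm(1)}, $(M,x)$ is biholomorphic to a germ with a polynomial parametrization. \qed
\end{thm}

The table shows how finite determinacy depends on the dimensions. Its last row includes all real fourfolds in $\co^n$ with $n\ge5$.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Dimensions&Formal finite determinacy&Reference\\\hline
$n<m<2n$&never occurs&Example \ref{exbig}\\
$m=n=2$&does not imply holomorphic&Example \ref{exmw}\\
$m<n$&implies holomorphic&Theorem \ref{main}\\
$m<n$, $3m\le2n+2$&holds for a general extension of any jet&Theorem \ref{dense}\\\hline
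\end{tabular}
\end{center}

\medskip

One question is left open. When $m<n$ and $m\ge\max_k\kappa_k$, we do not know whether formal and biholomorphic equivalence agree at those points of a manifold in general position that are not finitely determined. Example \ref{exsharp} shows that tree ideals cannot settle this in all dimensions.

\end{document}
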